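\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\Ys}{Y_\star}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\bf The Einstein--Euler limit of a rapidly oscillating real scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf 2020 Mathematics Subject Classification}: 35Q76, 83C05, 83F05, 35A10, 35B25.

\begin{center}{\bf Abstract.}\end{center}

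A real scalar field oscillating rapidly in an anharmonic potential is expected to gravitate like a perfect fluid, with an equation of state found by Turner in 1983. We prove this for the full Einstein equations and analytic potentials, for analytic data of arbitrary size and without symmetry. For data of long wavelength, and a potential with a positive nondegenerate minimum, the approximation holds uniformly for all future time. For the potentials $\phi^{2n}$, $n\geq2$, we also give smooth data for which the pointwise approximation fails on every time interval.

\section{Introduction}

We want to determine the gravitational effect of a real scalar field that oscillates much faster than the universe expands. In units where $8\pi G=c=1$, the Lorentzian metric $g$ and the field $\phi$ obey
\begin{equation}\label{ES}
\Ric(g)=\dd\phi\otimes\dd\phi+V(\phi/\eps)\,g,\qquad
\Box_g\phi=\eps^{-1}V'(\phi/\eps).
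\end{equation}
The small parameter $\eps$ is the amplitude of the field in Planck units. It is also the ratio of its period to the Hubble time. The energy density is of order one and the oscillation is fully nonlinear. The expected limit as $\eps\to0$ is the Einstein--Euler system
\begin{equation}\label{EE}
\Ric(g)-\tfrac12R(g)\,g=(\rho+P(\rho))\,u\otimes u+P(\rho)\,g,\qquad g(u,u)=-1,
\end{equation}
where $P(\rho)$ is the mean of kinetic minus potential energy over an oscillation of energy $\rho$. For $V(\chi)=\chi^{2n}/2n$ this is Turner's law \cite{Turner},
\begin{equation}\label{turner}
P(\rho)=\frac{n-1}{n+1}\,\rho .
\end{equation}
For these potentials $(\eps^{-2n}g,\phi)$ solves \eqref{ES} with $\eps=1$, so the limit describes the large scales of one fixed system. We address three questions.

The first is whether the limit holds for inhomogeneous spacetimes. It is the standard description of the inflaton after inflation and of axion-like matter \cite{Mukhanov}, and it has been derived formally for linear perturbations \cite{CMN,JK}. To our knowledge, proofs for anharmonic potentials are confined to spatially homogeneous solutions, for which \eqref{ES} is an ordinary differential equation. Rendall proved \eqref{turner} for flat Friedmann models \cite{Rendall}; see \cite{AHU,FHJ,LKM} for later work. Without gravity, the formal limit is an instance of Whitham's averaging \cite{Whitham}. Lebeau constructed the corresponding expansions for power nonlinearities and showed that they are unstable \cite{Lebeau,Metivier}. Salvi derived the relativistic Euler equations on Minkowski space from a \emph{complex} field \cite{Salvi}, for which the fast motion is a symmetry of the equation. The high-frequency solutions of the Einstein equations surveyed in \cite{HL} carry waves whose frequency does not depend on their amplitude. In Theorem~\ref{local} we prove convergence of \eqref{ES} to \eqref{EE}, with error $O(\eps)$, for analytic data on any closed three-manifold.

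The difficulty is that the period does depend on the amplitude. In a general slicing neighbouring points dephase, the field acquires spatial frequencies of order $1/\eps$, and the equations keep terms of size $1/\eps$. We remove these terms by using the field as a clock: \emph{the lapse is set equal to the local period of the oscillator}. This is a spacetime version of the classical use of the fast phase as time in ordinary differential equations \cite{Arnold}. The lapse is an algebraic function of the energy, and we leave the phase free to vary along each slice. Then \eqref{ES} becomes a Cauchy--Kovalevskaya system that is periodic in $t/\eps$, with uniformly bounded coefficients, and its average is \eqref{EE} in comoving coordinates (Lemmas~\ref{exact} and~\ref{averaged}). We conclude with the method of Nirenberg and Nishida \cite{Nirenberg,Nishida}. Analytic classes are a familiar tool in averaging \cite{MS} and in the justification of modulation equations \cite{DSSS,DS,NR}.

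The second question is how long the approximation lasts. Theorem~\ref{global} treats data that vary by any amount, but on a scale much larger than the Hubble length. This is the regime of the formal gradient expansion of \cite{SB}. For the potentials $\chi^{2n}/2n$ we reach any prescribed time. When $V$ has a nondegenerate minimum of positive value, the estimates are uniform on $[0,\infty)$. For fixed $\eps$, global existence near de Sitter space is due to Ringstr\"om \cite{Ringstrom}. The new points here are the uniformity in $\eps$ and the identification of the limit.

The third question is whether analyticity can be replaced by smoothness. Homogeneous oscillations are subject to parametric resonance \cite{GKLS,Lebeau}. In Theorem~\ref{smooth} we use this to construct one smooth data set, independent of $\eps$, for which the conclusion of Theorem~\ref{local} is false.

Section~2 introduces the equation of state and the data, and Section~3 the gauge and the averaged system. The two convergence theorems are stated and proved in Section~4. Section~5 is devoted to smooth data. The last section discusses the limits of these results.

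\section{Set-up}

\subsection{The oscillator and its equation of state}

Throughout, $V$ is real analytic on $\R$, and $E(\chi,p)=\frac12p^2+V(\chi)$. We fix a \emph{well}, that is, a connected open set $\Omega\subset\R^2$ in which each nonempty level set of $E$ is either a single nonconstant closed orbit of $\chi'=p$, $p'=-V'(\chi)$, or a single nondegenerate minimum. Examples are $\Omega=\R^2\setminus\{0\}$ for $V=\chi^{2n}/2n$, and the interior of the separatrix for $V=\Lambda+1-\cos\chi$.

For $\rho\in E(\Omega)$, the action, the period and the pressure are
\[
\Ac(\rho)=\oint_{E=\rho}p\,\dd\chi,\qquad T(\rho)=\Ac'(\rho),\qquad
P(\rho)=\frac{\Ac(\rho)}{T(\rho)}-\rho .
\]
These functions are analytic and $T>0$. This remains true at a nondegenerate minimum of value $\Lambda$. Indeed, if $\chi=f(\xi)$ is an increasing analytic change of variable with $V=\Lambda+\xi^2/2$, then $T(\rho)=\int_0^{2\pi}f'(\sqrt{2(\rho-\Lambda)}\sin\alpha)\,\dd\alpha$, which is even in the square root. For $V=\chi^{2n}/2n$ the action is proportional to $\rho^{(n+1)/2n}$, which gives \eqref{turner}.

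The vector field $X=T(E)\,(p,-V'(\chi))$ is analytic on $\Omega$. Its flow $\Phi_\theta$ preserves $E$ and is $1$-periodic in $\theta$. We denote by $\av{\cdot}$ the mean in $\theta$. If $(\chi,p)=\Phi_\theta(z)$ and $\rho=E(z)$, then
\begin{equation}\label{means}
\av{p}=0,\qquad \av{p^2}=\frac{\Ac}{T}=\rho+P,\qquad \av{V(\chi)}=\frac{\rho-P}{2}.
\end{equation}
Differentiating the definition of $P$ gives
\begin{equation}\label{sound}
P'=-(\rho+P)\,T'/T .
\end{equation}
We assume nothing on the sign of the squared sound speed $P'$. It is negative for the cosine potential.

\subsection{Initial data}

Let $\Sigma$ be a closed analytic three-manifold. Data for \eqref{ES} consist of a Riemannian metric $h$, a self-adjoint shape operator $K$, the field $\phi$ and its normal derivative $p$, subject to the constraints
\begin{equation}\label{cons}
\begin{aligned}
R(h)+(\tr K)^2-\tr K^2&=p^2+|\dd\phi|_h^2+2V(\phi/\eps),\\
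\dv K-\dd\tr K&=p\,\dd\phi .
\end{aligned}
\end{equation}
\emph{Comoving data} for \eqref{EE} are data for which $u$ is normal to $\Sigma$. They are triples $(h,K,\rho)$ with
\begin{equation}\label{consE}
R(h)+(\tr K)^2-\tr K^2=2\rho,\qquad \dv K=\dd\tr K .
\end{equation}

By \emph{slow analytic data} we mean a family $(h_0^\eps,K_0^\eps,\eps\chi_0^\eps,p_0^\eps)$ of solutions to \eqref{cons} such that, with $z_0^\eps=(\chi_0^\eps,p_0^\eps)$,
\[
(h_0^\eps,K_0^\eps,z_0^\eps)=(h_0,K_0,z_0)+O(\eps).
\]
Here $h_0$ is Riemannian and $z_0$ takes its values in $\Omega$. In an analytic chart around each point, all components are required to extend holomorphically to a complex neighbourhood independent of $\eps$, on which the $O(\eps)$ is uniform. Letting $\eps\to0$ shows that $(h_0,K_0,E(z_0))$ solves \eqref{consE}.

The basic example requires no further solving of constraints. Take any analytic comoving data $(h_0,K_0,\rho_0)$, a constant $\chi_0$ and an analytic function $p_0$ with $(\chi_0,p_0)\in\Omega$ and $E(\chi_0,p_0)=\rho_0$. Then $(h_0,K_0,\eps\chi_0,p_0)$ solves \eqref{cons} for every $\eps$. For $V=\chi^{2n}/2n$ and $\rho_0>0$ one may take $\chi_0=0$ and $p_0=\sqrt{2\rho_0}$.

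\section{Derivation of the averaged system}

\subsection{The field as a clock}

We look for a metric $g=-N^2\dd t^2+h(t)$, with unit normal $e_0=N^{-1}\partial_t$. In the evolution equations below, $\dd$, $\nabla$ and $\dv$ refer to $(\Sigma,h)$. Given a frequency $\omega$, we take as unknowns $h$, $K$, a one-form $q$ and a map $z$ with values in $\Omega$, and we set
\begin{equation}\label{gauge}
N=T(E(z)),\qquad (\chi,p)=\Phi_\theta(z),\qquad \nu=D\Phi_\theta(z)^{-1}(0,1).
\end{equation}
Our system, to be evaluated at $\theta=\omega t$, is
\begin{equation}\label{S}
\left\{\begin{aligned}
\partial_th&=N\,(hK+K^{\top}h),\\
\partial_tz&=(\eps^{-1}-\omega)X(z)+\big[\dv(Nq)-Np\tr K\big]\nu,\\
\partial_tq&=\dd(Np),\\
\partial_tK&=-N(\tr K)K+NV(\chi)\Id+h^{-1}\big(\nabla^2N-N\Ric(h)+Nq\otimes q\big).
\end{aligned}\right.
\end{equation}
On bounded time intervals we take $\omega=1/\eps$, so that $\eps$ appears only through $\theta$. For infinite time we shall need a correction of size $\eps$ to this frequency.

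\begin{lemma}\label{exact}
Consider a smooth solution to \eqref{S} on $[0,t_1]\times\Sigma$, with $h$ Riemannian, and put $\phi=\eps\chi$. Assume that at $t=0$ the operator $K$ is self-adjoint, $q=\dd\phi$, and \eqref{cons} holds. Then $(g,\phi)$ solves \eqref{ES}, $p=e_0\phi$, $q=\dd\phi$, and $K$ is the shape operator of the slices.
\end{lemma}

Since $D\Phi_\theta(z)X(z)=X(\Phi_\theta(z))$, the second equation gives
\[
\partial_t\phi=Np,\qquad \partial_tp=-\eps^{-1}NV'(\chi)+\dv(Nq)-Np\tr K .
\]
The third one then gives $q=\dd\phi$ at all times. The tensor $\alpha=hK-K^\top h$ satisfies $\partial_t\alpha=N(\alpha K+K^\top\alpha-\alpha\tr K)$, hence vanishes. Thus $K$ is the shape operator, and the equation for $p$ is the wave equation in \eqref{ES}. In particular the stress-energy tensor
\[
\TT=\dd\phi\otimes\dd\phi-\big(\tfrac12g(\dd\phi,\dd\phi)+V(\phi/\eps)\big)g,
\]
formed with the spacetime differential of $\phi$, is divergence free.

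Let $D=\Ric(g)-\frac12R(g)g-\TT$. The restriction of $\Ric(g)$ to a slice is
\[
h\big(N^{-1}\partial_tK+(\tr K)K\big)+\Ric(h)-N^{-1}\nabla^2N .
\]
So the last equation of \eqref{S} says that $D-\frac12(\tr_gD)g$ has zero restriction to the slices. Put $\mu=D(e_0,e_0)$, and let $j$ be the restriction of $D(e_0,\cdot)$. Taking a trace, we find $\tr_gD=2\mu$, so that the restriction of $D$ is $\mu h$. The identity $\dv_gD=0$ now reads
\[
\partial_t\mu=N\dv j+\cdots,\qquad \partial_tj=N\,\dd\mu+\cdots,
\]
where the dots are linear in $(\mu,j)$ and contain no derivative of them. This system is symmetric hyperbolic, and the constraints say that $(\mu,j)=0$ at $t=0$. Hence $D=0$, and the lemma is proved.

\subsection{The fluid equations}

The \emph{averaged system} is obtained from \eqref{S} by dropping the term $(\eps^{-1}-\omega)X(z)$ and replacing the right-hand side by its mean in $\theta$.

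\begin{lemma}\label{averaged}
Consider a smooth solution to the averaged system, with $h$ Riemannian, and put $\rho=E(z)$, $u=e_0$. Assume that at $t=0$ the operator $K$ is self-adjoint, $q=0$, and \eqref{consE} holds. Then $(g,u,\rho)$ solves \eqref{EE}.
\end{lemma}

From $E\circ\Phi_\theta=E$ we get $\dd E(z)\,\nu=p$. As $N$ does not depend on $\theta$, the identities \eqref{means} give $q=0$ and
\begin{equation}\label{AV}
\begin{aligned}
\partial_t\rho&=-N(\rho+P)\tr K,\\
\partial_tK&=-N(\tr K)K+\tfrac12N(\rho-P)\Id+h^{-1}\big(\nabla^2N-N\Ric(h)\big).
\end{aligned}
\end{equation}
As before, $K$ is the shape operator. The first line of \eqref{AV} is the energy equation of the fluid. The acceleration of $u$ is $\nabla\log N$, so the momentum equation is $(\rho+P)\nabla\log N+\nabla P=0$. It holds by \eqref{sound}, because $N=T(\rho)$. Therefore the right-hand side $\TT$ of \eqref{EE} is divergence free. The restriction of $\TT-\frac12(\tr_g\TT)g$ to a slice is $\frac12(\rho-P)h$. The argument on $D$ in the proof of Lemma~\ref{exact} thus applies without change, which proves the lemma.

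The specific enthalpy $(\rho+P)/\Ac$ of this fluid is the frequency $1/T$. The flow is irrotational, since $u/T$ is dual to the closed form $-\dd t$.

\section{Nonlinear validation of the fluid limit}

\subsection{Spaces}

We work in a chart, on the polydiscs $D_\sigma=\{x\in\C^3:\max|x_i|<\sigma\}$, and use maximum norms on finite-dimensional spaces. The unknown is split as $Y=(a,b)$. In \eqref{S} we take $a=(h,z,q)$, with $h$ a symmetric matrix, and $b=K$. For a parameter $0<\ell\leq1$, put
\[
JY=(a,b,\ell\,\partial a),\qquad \|Y\|_\sigma=\sup_{D_\sigma}|JY|,
\]
and let $\XX_\sigma$ be the Banach space of holomorphic $Y$ with finite norm.

Let $I$ be $[0,t_1]$ or $[0,\infty)$, and let $w:I\to(0,1]$ be continuous with $W=\int_Iw<\infty$. Fix $r,\sigma_0>0$ and a bounded continuous reference path $\Ys:I\to\XX_{\sigma_0}$. Its \emph{tube} is the set of $(t,\xi)$ such that $|\xi-J\Ys(t,x)|<3r$ for some $x\in D_{\sigma_0}$. We call \emph{admissible} a right-hand side of the form
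\[
f(\theta,t,Y)=\Big(F_1(\theta,t,JY),\ F_2(\theta,t,JY)+F_3(\theta,t,JY)\,\ell^2\partial^2a\Big),
\]
whose coefficients $F_i(\theta,t,\xi)$ are smooth, $1$-periodic in $\theta$, holomorphic in $\xi$, and satisfy $|F_i|+|\partial_tF_i|\leq Cw(t)$ on the tube.

For such an $f$, the expression $Jf$ is affine in $\ell\,\partial(JY)$, with coefficients depending on $JY$. Cauchy's inequalities in $\xi$ and in $x$ therefore give, for $0<\sigma'<\sigma\leq\sigma_0$ and for $Y,\tilde Y$ within distance $2r$ of $\Ys(t)$ in $\XX_\sigma$,
\begin{align}
\|f(\theta,t,Y)\|_{\sigma'}+\|\partial_tf(\theta,t,Y)\|_{\sigma'}
&\leq Mw(t)\Big(1+\frac{\ell}{\sigma-\sigma'}\Big),\label{bound}\\
\|f(\theta,t,Y)-f(\theta,t,\tilde Y)\|_{\sigma'}
&\leq Mw(t)\Big(1+\frac{\ell}{\sigma-\sigma'}\Big)\|Y-\tilde Y\|_\sigma .\label{lip}
\end{align}
The constant $M$ depends only on $r$, $C$ and a bound on $J\Ys$.

\subsection{Main statements}

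We write $g^\eps=-(N^\eps)^2\dd t^2+h^\eps$ for the metric of a solution to \eqref{ES}. Its shape operator and stress-energy tensor are $K^\eps$ and $\TT^\eps$, and $p^\eps$ is the normal derivative of $\phi^\eps$.

\begin{theorem}\label{local}
Consider slow analytic data. There are $t_1,\eps_1,C>0$ with the following properties.

On $[0,t_1]\times\Sigma$ there is a smooth solution to \eqref{EE} with comoving data $(h_0,K_0,E(z_0))$, of the form $g=-N^2\dd t^2+h$, $N=T(\rho)$, $u=e_0$. There is also a smooth map $z$ into $\Omega$ with $E(z)=\rho$. For $0<\eps\leq\eps_1$, system \eqref{ES} has a smooth solution on $[0,t_1]\times\Sigma$ with the given data, and
\begin{equation}\label{est}
|g^\eps-g|+|K^\eps-K|+\big|(\phi^\eps/\eps,p^\eps)-\Phi_{t/\eps}(z)\big|\leq C\eps .
\end{equation}
The spatial derivatives of any order of these differences are also $O(\eps)$. Finally, $\TT^\eps$ converges weakly-$*$ in $L^\infty$ to the right-hand side of \eqref{EE}.
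\end{theorem}

For the second statement we consider two cases.
\begin{itemize}
\item[(a)] $V=\chi^{2n}/2n$ with $n\geq1$, $\Omega=\R^2\setminus\{0\}$, and we put $\Lambda=0$.
\item[(b)] The well $\Omega$ contains the origin, which is a nondegenerate minimum of $E$, and $\Lambda=V(0)>0$. We put $H_\infty=\sqrt{\Lambda/3}$, $N_\infty=T(\Lambda)$ and $H=N_\infty H_\infty$.
\end{itemize}
Let $\gamma_0$ be any analytic Riemannian metric on $\Sigma$. Let $K_0$ be analytic and $\gamma_0$-self-adjoint, with
\[
\dv K_0=\dd\tr K_0,\qquad \tr K_0>0,\qquad
\rho_\sharp:=\tfrac12\big((\tr K_0)^2-\tr K_0^2\big)\in E(\Omega)\setminus\{\Lambda\}
\]
everywhere. A suitable constant multiple of the identity is an example. For large $L$, the formulas
\begin{equation}\label{long}
h_0=L^2\gamma_0,\quad \rho_0=\rho_\sharp+\frac{R(\gamma_0)}{2L^2},\quad
\chi_0=0,\quad p_0=\sqrt{2(\rho_0-\Lambda)}
\end{equation}
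define, together with $K_0$, slow analytic data independent of $\eps$.

\begin{theorem}\label{global}
In case {\rm(a)}, for every $t_1<\infty$ there is $L_1$ such that the conclusion of Theorem~\ref{local} holds on $[0,t_1]$ for the data \eqref{long} with $L\geq L_1$.

In case {\rm(b)}, there are $L_1,\eps_1,C>0$ such that, for $L\geq L_1$ and $0<\eps\leq\eps_1$, both solutions exist on $[0,\infty)\times\Sigma$ and are future causally geodesically complete. With norms taken with respect to $\gamma_0$, one has for all $t\geq0$
\begin{gather*}
L^{-2}e^{-2Ht}|h^\eps-h|+e^{Ht}|K^\eps-K|+e^{3Ht}|N^\eps-N|\leq C\eps,\\
\big|(\phi^\eps/\eps,p^\eps)-\Phi_{\omega_\eps t}(z)\big|\leq C\eps\,e^{-3Ht/2},\qquad
|\rho^\eps-\rho|\leq C\eps\,(\rho-\Lambda).
\end{gather*}
Here $\omega_\eps=(\eps^{-2}-(3H/4\pi)^2)^{1/2}$, and $\rho^\eps$ is the energy density of $\TT^\eps$ measured by the normal to the slices.
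\end{theorem}

The last inequality says that the matter density $\rho-\Lambda$, which decays like $e^{-3Ht}$, is predicted with \emph{relative} error $O(\eps)$ for all time.

\subsection{An existence lemma}

The next lemma is a variant of Nishida's theorem \cite{Nishida}. We include the proof because we need to know how the constants depend on $\ell$ and $W$. By a \emph{propagator} we mean a continuous family of matrices $S(t,s)$, $0\leq s\leq t$, independent of $x$ and block diagonal in $(a,b)$.

\begin{lemma}\label{CK}
Let $\Gamma(t,\cdot)$ be defined on the closed ball of radius $r$ of each $\XX_\sigma$, $\sigma\leq\sigma_1$, compatibly with restrictions. Assume that $\Gamma$ is jointly continuous into $\XX_{\sigma'}$ for $\sigma'<\sigma$, satisfies the bound \eqref{lip}, and that $\Gamma(t,0)=0$. Let $S$ be a propagator with $|S|\leq M_0$, and put $\lambda=24MM_0$. Let $Z^\flat\in C(I,\XX_{\sigma_1})$ and $\eta=\sup_I\|Z^\flat\|_{\sigma_1}$. If
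\[
\lambda\ell W\leq\sigma_1/4\qquad\text{and}\qquad 16e^{\lambda W}\eta\leq r,
\]
then the equation
\[
Z(t)=Z^\flat(t)+\int_0^tS(t,s)\,\Gamma(s,Z(s))\,\dd s
\]
has a solution in $C(I,\XX_{\sigma_1/2})$, of norm at most $16e^{\lambda W}\eta$.
\end{lemma}

Let $Z_j$ be the Picard iterates starting from $Z_0=0$, and let $\Delta_j=Z_{j+1}-Z_j$. Put
\[
\tau(t)=\int_0^tw,\qquad
d_j(t,\sigma)=\sigma_1-\tfrac14\sigma_1(1-2^{-j})-\lambda\ell\tau(t)-\sigma .
\]
We claim that, wherever $d_j(t,\sigma)>0$,
\begin{equation}\label{ind}
\|Z_j(t)\|_\sigma\leq16(1-2^{-j})e^{\lambda W}\eta,\qquad
\|\Delta_j(t)\|_\sigma\leq\frac{4^{-j}\sigma_1\eta\,e^{\lambda\tau(t)}}{d_j(t,\sigma)} .
\end{equation}
This is clear for $j=0$. Assume it for some $j$, and let $d_{j+1}(t,\sigma)>0$. Then $d_j(t,\sigma)\geq2^{-j-3}\sigma_1$, so that
\begin{equation}\label{step}
\|\Delta_j(t)\|_\sigma\leq8\cdot2^{-j}e^{\lambda W}\eta .
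\end{equation}
This gives the first bound at rank $j+1$, and shows that $Z_{j+2}$ is defined where $d_{j+1}>0$. For $s\leq t$, put $d(s)=d_{j+1}(s,\sigma)$ and apply \eqref{lip} between the radii $\sigma$ and $\sigma+d(s)/2$. At the larger radius we have $d_j\geq d_{j+1}=d(s)/2$. Hence
\[
\|\Delta_{j+1}(t)\|_\sigma\leq MM_0\,4^{-j}\sigma_1\eta
\int_0^tw(s)e^{\lambda\tau(s)}\Big(\frac2{d(s)}+\frac{4\ell}{d(s)^2}\Big)\dd s .
\]
Since $\tau'=w$ and $d'=-\lambda\ell w$, the integral is at most $6e^{\lambda\tau(t)}/(\lambda d(t))$. As $6MM_0/\lambda=1/4$, the claim follows. Finally $d_j(t,\sigma_1/2)>0$ for all $j$ and $t$, so \eqref{step} gives uniform convergence in $\XX_{\sigma_1/2}$. This proves the lemma.

The same iteration applies to the difference of two solutions that stay in the ball, and shows that it vanishes. For \eqref{S} or its average, we may centre the ball at the common value of two solutions at a given time. We obtain \emph{local uniqueness}: two solutions that are continuous in time with values in some $\XX_\sigma$, and agree at time $t_0$, agree near $x=0$ for a short time after $t_0$. Note also that the iteration preserves reality at real $x$.

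\subsection{From averaged to exact solutions}

Let $f_\eps$, for small $\eps\geq0$, be uniformly admissible, the coefficients of $f_\eps-f_0$ being $O(\eps w)$ on the tube. Let $A$ be a constant block diagonal matrix with $e^{tA}$ bounded for $t\geq0$. Let $S_\eps$ be propagators such that, uniformly in $s\leq t$,
\begin{equation}\label{prop}
S_\eps(t,s)=e^{(t-s)A}+O(\eps),
\end{equation}
and let $M_0$ bound both $S_\eps$ and $e^{tA}$. Let $\omega_\eps\geq1/(2\eps)$, and let $Y_0^\eps=Y_0+O(\eps)$ in $\XX_{\sigma_0}$. We compare the equations
\begin{align}
Y(t)&=e^{tA}Y_0+\int_0^te^{(t-s)A}\av{f_0}(s,Y(s))\,\dd s,\label{Ia}\\
Y^\eps(t)&=S_\eps(t,0)Y_0^\eps+\int_0^tS_\eps(t,s)f_\eps(\omega_\eps s,s,Y^\eps(s))\,\dd s .\label{Ie}
\end{align}
The \emph{residual} of $\Ys$ is the right-hand side of \eqref{Ia} minus its left-hand side, both evaluated at $Y=\Ys$.

\begin{proposition}\label{avg}
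There is $c>0$, depending only on $r$, $M$, $M_0$ and an upper bound for $W$, with the following property. Assume that $\ell W\leq c\sigma_0$ and that the residual of $\Ys$ is bounded by $c$ in $\XX_{\sigma_0/2}$. Then \eqref{Ia} and, for small $\eps$, \eqref{Ie} have solutions on $I$ such that
\[
\sup_I\|Y-\Ys\|_{\sigma_0/4}\leq r,\qquad \sup_I\|Y^\eps-Y\|_{\sigma_0/32}\leq C\eps .
\]
Neither $C$ nor the threshold on $\eps$ depends on $\ell$.
\end{proposition}

Take $c\leq\min\big(1/(64\lambda),\,re^{-\lambda W}/16\big)$. Lemma~\ref{CK}, with $\sigma_1=\sigma_0/2$ and $\Gamma(t,Z)=\av{f_0}(t,\Ys+Z)-\av{f_0}(t,\Ys)$, provides $Y$. By \eqref{bound}, $\partial_tY=AY+\av{f_0}(t,Y)$ is bounded in $\XX_{\sigma_0/8}$. The function
\[
\Psi(\theta,s)=\int_0^\theta\big(f_0-\av{f_0}\big)(\theta',s,Y(s))\,\dd\theta'
\]
is periodic in $\theta$. By \eqref{bound} and \eqref{lip}, both $\Psi$ and $\partial_s\Psi$ are $O(w(s))$ in $\XX_{\sigma_0/16}$. An integration by parts gives
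\begin{multline*}
\int_0^te^{(t-s)A}\big(f_0-\av{f_0}\big)(\omega_\eps s,s,Y(s))\,\dd s\\
=\frac1{\omega_\eps}\Big(\Psi(\omega_\eps t,t)-\int_0^te^{(t-s)A}(\partial_s\Psi-A\Psi)(\omega_\eps s,s)\,\dd s\Big)=O(\eps),
\end{multline*}
uniformly on $I$. Together with \eqref{prop} and the assumptions on $f_\eps$ and $Y_0^\eps$, this shows that
\[
Z^\flat(t):=S_\eps(t,0)Y_0^\eps+\int_0^tS_\eps(t,s)f_\eps(\omega_\eps s,s,Y(s))\,\dd s-Y(t)
\]
is $O(\eps)$ in $\XX_{\sigma_0/16}$, uniformly on $I$. We now apply Lemma~\ref{CK} with $\sigma_1=\sigma_0/16$, $S=S_\eps$ and $\Gamma(t,Z)=f_\eps(\omega_\eps t,t,Y+Z)-f_\eps(\omega_\eps t,t,Y)$. This is allowed because $Y+Z$ stays within $2r$ of $\Ys$. Then $Y^\eps=Y+Z$ is the required solution.

\subsection{General data}

We prove Theorem~\ref{local}. Centre an analytic chart at a point of $\Sigma$, and take
\[
\ell=1,\quad w=1,\quad A=0,\quad S_\eps=\Id,\quad \omega_\eps=1/\eps,
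\]
\[
\Ys=Y_0=(h_0,z_0,0,K_0),\qquad Y_0^\eps=(h_0^\eps,z_0^\eps,\eps\,\dd\chi_0^\eps,K_0^\eps).
\]
The functions in \eqref{gauge} are analytic on $(\R/\Z)\times\Omega$. They therefore extend holomorphically in $z$, uniformly in $\theta$, to a complex neighbourhood of any compact subset of $\Omega$. In \eqref{S}, the first three right-hand sides depend only on $(a,b,\partial a)$. The last one is affine in $\partial^2a$ and contains no derivative of $b$. Hence \eqref{S} is admissible when $r$ and $\sigma_0$ are small. For such $r$, real points of the tube have $h$ positive definite and $z\in\Omega$. The residual of $\Ys$ is $O(t_1)$ and $W=t_1$, so Proposition~\ref{avg} applies when $t_1$ is small.

Cover $\Sigma$ by finitely many of the real cubes $D_{\sigma_0/64}\cap\R^3$ obtained in this way. The equations are tensorial. On a connected component of an overlap, the set of times up to which two local solutions agree is closed. It is also open, by local uniqueness and analyticity in $x$. The local solutions thus patch together. They are smooth in $t$ by the equations. Lemmas~\ref{exact} and~\ref{averaged} show that they solve \eqref{ES} and \eqref{EE}. Estimate \eqref{est} follows from $Y^\eps-Y=O(\eps)$ and \eqref{gauge}, and its derivatives from Cauchy's inequalities.

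Finally, the spatial gradient of $\phi^\eps$ is $O(\eps)$. With $(\chi,p)=\Phi_{t/\eps}(z)$ we get
\[
\TT^\eps=p^2\,u\otimes u+\big(\tfrac12p^2-V(\chi)\big)g+O(\eps),
\]
and the weak limit is given by \eqref{means}. This completes the proof.

\subsection{Long-wave data}

We prove Theorem~\ref{global} in four steps. Centre an analytic chart at a point $x_0$.

\medskip\noindent{\bf The reference path.} Consider the $x$-independent solution to the averaged system whose data are the values at $x_0$ of
\[
h=L^2\gamma_0,\qquad z=\big(0,\sqrt{2(\rho_\sharp-\Lambda)}\big),\qquad q=0,\qquad K=K_0 .
\]
It is a Bianchi~I fluid, and we argue as in \cite{Wald}. Use the proper time $\tau$, with $\dd\tau=N\dd t$. Let $\Theta=\tr K$, let $K^\circ$ be the traceless part of $K$, and define $v$ by $\dd v/\dd\tau=\Theta v$, $v(0)=1$. By \eqref{AV}, the quantities
\[
v\,\Ac(\rho),\qquad vK^\circ,\qquad v^2(\Theta^2-\tr K^2-2\rho)
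\]
are constant. The last one is zero, so $\Theta^2=3\rho+\frac32\tr(K^\circ)^2\geq3\rho>0$. Thus $\Theta$ stays positive, $v$ increases and $\rho$ decreases.

In case (a), put $\varpi=(n-1)/(n+1)$. Then $\rho$ is proportional to $v^{-1-\varpi}$ and $N$ to $v^{\varpi}$. Hence $N\Theta\leq Cv^{(\varpi-1)/2}\leq C$ and $v\leq e^{Ct}$. The solution therefore exists for all $t$.

In case (b), $z$ stays in a compact subset of $\Omega$ and $K$ is bounded, so the solution is again global. Moreover $\Theta\geq3H_\infty$, so that $v\geq e^{3H_\infty\tau}$. Since $\Ac(\Lambda)=0$ and $\Ac'>0$, the density $\rho-\Lambda$ is comparable to $1/v$. It follows that $N-N_\infty$ and $K-H_\infty\Id$ are $O(1/v)$, and then that $v$ is comparable to $e^{3Ht}$. Hence $|z|$ is comparable to $e^{-3Ht/2}$, and $L^{-2}e^{-2Ht}h$ stays in a compact set of positive definite matrices.

\medskip\noindent{\bf Rescaling.} In case (a), set $H=H_\infty=0$. In both cases take $\omega=\omega_\eps$ as in the theorem, $\ell=1/L$, $w=e^{-Ht/2}$, and
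\[
h=\ell^{-2}w^{-4}\gamma,\qquad z=w^3\zeta,\qquad q=\ell^{-1}y,\qquad K=H_\infty\Id+w^2\kappa .
\]
With $a=(\gamma,\zeta,y)$ and $b=\kappa$, system \eqref{S} becomes
\begin{equation}\label{R}
\left\{\begin{aligned}
\partial_t\gamma&=2(NH_\infty-H)\gamma+w^2N(\gamma\kappa+\kappa^\top\gamma),\\
\partial_t\zeta&=\tfrac32H\zeta+(\eps^{-1}-\omega_\eps)\,w^{-3}X(w^3\zeta)\\
&\quad+\big[w\ell\dv_\gamma(Ny)-w^{-3}Np\,(3H_\infty+w^2\tr\kappa)\big]\nu,\\
\partial_ty&=\ell\,\dd(Np),\\
\partial_t\kappa&=H\kappa-N\big(3H_\infty\kappa+H_\infty(\tr\kappa)\Id+w^2(\tr\kappa)\kappa\big)\\
&\quad+w^{-2}N\big(V(\chi)-\Lambda\big)\Id\\
&\quad+w^2\gamma^{-1}\big(\ell^2\nabla^2N-\ell^2N\Ric(\gamma)+Ny\otimes y\big).
\end{aligned}\right.
\end{equation}
Each spatial derivative now carries a factor $\ell$. Let $\Ys$ be the path of the first step in these variables. It is bounded on $I$ and independent of $\ell$ and $x$. In case (a), $I=[0,t_1]$, and \eqref{R} is admissible on a thin tube around $\Ys$, with $A=0$ and $S_\eps=\Id$.

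\medskip\noindent{\bf The linear part in case (b).} Here $I=[0,\infty)$ and $W=2/H$. Let $R_\theta=D\Phi_\theta(0)=\exp(\theta DX(0))$. As functions of $z$, the expressions
\[
N-N_\infty,\qquad V(\chi)-\Lambda,\qquad \Phi_\theta(z)-R_\theta z,\qquad X(z)-DX(0)z
\]
vanish to second order at the origin, and $\nu-R_\theta^{-1}(0,1)$ vanishes to first order. If a holomorphic function $G$ vanishes to order $k$ at the origin, then $w^{-3k}G(w^3\zeta)$ is bounded on a thin tube around $\Ys$, and so is its time derivative. It follows that \eqref{R} has the form
\[
\partial_tY=AY+B_\eps(\omega_\eps t)Y+f_\eps(\omega_\eps t,t,Y),
\]
with $f_\eps$ admissible. The coefficients of $f_\eps-f_0$ are $O(\eps w^3)$, because $\eps^{-1}-\omega_\eps=O(\eps)$. The matrix $A$ acts only on $\kappa$ and $B_\eps$ only on $\zeta$:
\[
A\kappa=-2H\kappa-H(\tr\kappa)\Id,\qquad
B_\eps(\theta)=(\eps^{-1}-\omega_\eps)DX(0)+\tfrac32H\,R_\theta^{-1}\diag(1,-1)R_\theta .
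\]
Clearly $e^{tA}$ is bounded. The matrix $DX(0)$ is off-diagonal, with determinant $4\pi^2$. Hence $R_\theta^{-1}\diag(1,-1)R_\theta=\diag(1,-1)R_{2\theta}$ has zero mean, and the averaged system is \eqref{Ia}.

It remains to check \eqref{prop} for the propagator of $A+B_\eps(\omega_\eps t)$. Its $\zeta$-block is
\[
R_{\omega_\eps t}^{-1}\,e^{(t-s)\mathsf M}R_{\omega_\eps s},\qquad
\mathsf M=\eps^{-1}DX(0)+\tfrac32H\diag(1,-1).
\]
The matrix $\mathsf M$ is traceless, and $\omega_\eps$ was chosen so that $\det\mathsf M=(2\pi\omega_\eps)^2$. Therefore
\[
e^{t\mathsf M}=\cos(2\pi\omega_\eps t)\,\Id+\sin(2\pi\omega_\eps t)\,\frac{\mathsf M}{2\pi\omega_\eps}
=R_{\omega_\eps t}+O(\eps)
\]
uniformly in $t\in\R$, which gives \eqref{prop}.

\medskip\noindent{\bf End of the proof.} In both cases we fix $r$ small. In case (b) we also require $2r\leq\inf_t|\zeta_\star(t)|$. The constant $c$ of Proposition~\ref{avg} is then independent of $\sigma_0$ and $\ell$. Since $\Ys$ solves the averaged system, its residual is $e^{tA}(Y_0-\Ys(0))$, of norm $O(\sigma_0+\ell)$. We choose $\sigma_0$ small and then $L_1$ large, so that the proposition applies for all $L\geq L_1$. The local solutions patch together and solve \eqref{ES} and \eqref{EE}, as in the previous subsection. This settles case (a).

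In case (b), undoing the rescaling in $Y^\eps-Y=O(\eps)$ gives the estimates on $h^\eps$, $K^\eps$, $N^\eps$ and $\phi^\eps$. We also have $\rho^\eps=E(z^\eps)+\frac12|\dd\phi^\eps|^2_{h^\eps}=\rho+O(\eps w^6)$, while $\rho-\Lambda\geq w^6/C$ by the choice of $r$.

Consider at last a future causal geodesic of either metric, and write its velocity as $\mathfrak e\,(e_0+\upsilon)$, with $\upsilon$ tangent to the slices and $|\upsilon|_h\leq1$. The geodesic equation gives
\[
\frac{\dd}{\dd t}\log\mathfrak e=-N\,h(K\upsilon,\upsilon)-\dd N(\upsilon)
\leq N|K-H_\infty\Id|_h+|\dd N|_h\leq Ce^{-Ht}.
\]
So $\mathfrak e$ is bounded, and so is the derivative $\mathfrak e/N$ of $t$ with respect to the affine parameter. On a bounded affine interval the geodesic therefore stays in a compact subset of the tangent bundle. It is thus complete, and Theorem~\ref{global} is proved.

\section{Floquet spectrum and smooth data}

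Theorem~\ref{local} has a consequence that does not depend on the gauge. At every point of the maximal development \cite{CBG} lying to the future of $\Sigma$, within a fixed Lorentzian distance of it,
\begin{equation}\label{causal}
g^\eps(\dd\phi^\eps,\dd\phi^\eps)\leq C\eps^2 .
\end{equation}
Indeed such points lie in $[0,t_1]\times\Sigma$, where the spatial gradient of $\phi^\eps$ is $O(\eps)$. We show that \eqref{causal} can fail for smooth data.

\begin{theorem}\label{smooth}
Let $V=\chi^{2n}/2n$ with $n\geq2$. On the three-torus there are smooth comoving data $(h_0,K_0,\rho_0)$, as close as we wish in $C^\infty$ to those of a flat Friedmann model, with the following property. There are $c>0$ and $\eps_j\to0$ such that the maximal development for \eqref{ES} of $(h_0,K_0,0,\sqrt{2\rho_0})$, with $\eps=\eps_j$, contains a point at which $g(\dd\phi,\dd\phi)\geq c$. These points lie to the future of $\Sigma$, at a Lorentzian distance tending to zero.
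\end{theorem}

\subsection{An unstable band}

Let $Q$ solve $Q''+Q^{2n-1}=0$, $Q(0)=0$, $Q'(0)=1$, and let $T_0$ be its period. The function $U=(2n-1)Q^{2n-2}$ has period $T_0/2$, and is even about $0$ and about $T_0/4$. Let $\mu(k)\geq0$ be the Floquet growth rate of
\begin{equation}\label{hill}
v''+(k^2+U)v=0 .
\end{equation}

\begin{lemma}\label{band}
The function $\mu$ attains a positive maximum at some $k>0$.
\end{lemma}

The function $\mu$ is continuous. Differentiating $v'^2+k^2v^2$ shows that $\mu(k)\leq\|U\|_\infty/(2k)$. For $k=0$, equation \eqref{hill} has the solution $Q'$, which is antiperiodic with one zero per period of $U$. So $\mu(0)=0$, and by oscillation theory \cite{Eastham} zero is an endpoint of the first finite gap of $-\partial_s^2-U$. If $\mu$ vanished identically, all the other finite gaps would be closed.

We now use Hochstadt's theorem \cite{Hochstadt}: if $\mathsf q$ is smooth, real and periodic, and $-\partial_s^2+\mathsf q$ has at most one open finite gap, then $\mathsf q''=3\mathsf q^2+c_1\mathsf q+c_2$ for some constants $c_1,c_2$. Take $\mathsf q=-U$. Since $Q'^2=1-Q^{2n}/n$, both sides are polynomials in $Q$. Comparing the coefficients of $Q^{4n-4}$ gives
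\[
6(2n-1)(n-1)^2/n=3(2n-1)^2,
\]
that is, $n=2/3$. This is absurd, and the lemma follows.

From now on $k$ is such a maximum point and $\mu=\mu(k)$. Let $v_+$ be a nonzero real solution to \eqref{hill} with $v_+(s+T_0)=e^{\mu T_0}v_+(s)$. It is neither even nor odd about any point. By the symmetries of $U$, this forces $v_+'(0)\neq0$ and $v_+(T_0/4)\neq0$. The solution with $v(0)=0$, $v'(0)=1$ is $(v_+(s)-v_+(-s))/(2v_+'(0))$. Hence, for some $c_0>0$,
\begin{equation}\label{grow}
Q'(s)=0\quad\text{and}\quad|v(s)|\geq c_0e^{\mu s}\qquad\text{for large }s\in T_0/4+T_0\Z .
\end{equation}

\subsection{Nonlinear growth}

We use plane symmetric data. Let $h_0$ be flat and $b=1/\sqrt6$. Given a positive function $p_0(x_1)$, put
\begin{equation}\label{plane}
\rho_0=p_0^2/2,\qquad K_0=\diag(b_1,b,b),\qquad 2bb_1+b^2=\rho_0 .
\end{equation}
These data solve \eqref{consE}, and $p_0=1$ gives a flat Friedmann model. We look for
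\[
g=e^{2\alpha}(-\dd t^2+\dd x_1^2)+e^{2\beta}(\dd x_2^2+\dd x_3^2),\qquad \phi=\eps\chi,
\]
depending on $s=t/\eps$ and $\xi=x_1/\eps$. Write $\Box=\partial_s^2-\partial_\xi^2$ and $[f,\tilde f]=f_s\tilde f_s-f_\xi\tilde f_\xi$. The evolution equations are
\begin{equation}\label{W}
\left\{\begin{aligned}
\Box\chi+e^{2\alpha}\chi^{2n-1}+2[\beta,\chi]&=0,\\
\Box\beta+2[\beta,\beta]&=\eps^2e^{2\alpha}V(\chi),\\
\Box\alpha-[\beta,\beta]&=-\tfrac12\eps^2[\chi,\chi],
\end{aligned}\right.
\end{equation}
and $Z=(\chi,\alpha,\beta,\chi_s,\alpha_s,\beta_s)$ starts from $(0,0,0,p_0,\eps b_1,\eps b)$. Given \eqref{W}, the tensor $D$ of Section~3 has only the components $D_{++}$ and $D_{--}$ in the null coordinates $t\pm x_1$. They vanish initially by the constraints, and $\dv_gD=0$ reads $\partial_\mp(e^{2\beta}D_{\pm\pm})=0$. So \eqref{W} implies \eqref{ES}.

For large $j$, put
\[
\eps=\eps_j=4^{-j},\qquad \delta=\delta_j=\eps_j^{\,j},\qquad S=\mu^{-1}\log(1/\delta)=O(j^2).
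\]
We first treat the periodic datum $p_0=1+\delta\cos k\xi$. We view \eqref{W} as a semilinear equation, with smooth nonlinearity, in the space $(H^2)^3\times(H^1)^3$ of $2\pi/k$-periodic functions.

Let $Z^0$ be the homogeneous solution with $p_0=1$. On $[0,S]$, as long as $(\chi,\chi_s)$ is bounded, $\alpha_s$ and $\beta_s$ are $O(\eps)$. Then $\chi''+\chi^{2n-1}=O(\eps S)$. The energy of this oscillator thus differs from that of $Q$ by $O(\eps S^2)$, and its angle variable by $O(\eps S^3)$. Hence
\[
Z^0=(Q,0,0,Q',0,0)+O(\eps S^3)\qquad\text{on }[0,S].
\]

The linearization of \eqref{W} at $(Q,0,0)$, for $\eps=0$, is
\[
\Box\chi+U\chi+2Q^{2n-1}\alpha+2Q'\beta_s=0,\qquad \Box\alpha=\Box\beta=0 .
\]
Its solution operator from time $s'$ to time $s\geq s'$ is bounded by $Ce^{\mu(s-s')}$. Indeed, for $\Box+U$ this bound holds on high Fourier modes by the energy inequality used in Lemma~\ref{band}. Each of the finitely many other modes either has simple multipliers and growth rate at most $\mu$, or grows at most linearly. The free waves $\alpha,\beta$ also grow at most linearly, and Duhamel's formula takes care of the coupling.

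We now use the bootstrap of Guo and Strauss \cite{GS}. Let $\tilde Z=Z-Z^0$, and let $Z^1=(v\cos k\xi,0,0,v'\cos k\xi,0,0)$. As long as $s\leq S$ and $\|\tilde Z\|\leq1$,
\[
\|\tilde Z(s)-\delta Z^1(s)\|\leq C\eps\delta e^{\mu s}
+C\int_0^se^{\mu(s-s')}\big(\eps S^3\|\tilde Z\|+\|\tilde Z\|^2\big)\dd s' .
\]
Note that $\eps S^4\to0$. For $\vartheta>0$ small and $j$ large, a continuity argument shows that the solution exists as long as $\delta e^{\mu s}\leq\vartheta$, with
\[
\|\tilde Z(s)\|\leq C\delta e^{\mu s},\qquad
\|\tilde Z(s)-\delta Z^1(s)\|\leq C(\eps S^4+\vartheta)\,\vartheta .
\]
Let $s_j$ be the last such time in $T_0/4+T_0\Z$. By \eqref{grow}, at time $s_j$ and at any zero of $\cos k\xi$,
\[
|\chi_\xi|\geq kc_0e^{-\mu T_0}\vartheta-C\vartheta^2-o(1),\qquad
|\chi_s|+|\alpha|\leq C\vartheta^2+o(1).
\]
We fix $\vartheta$ small. At these points $g(\dd\phi,\dd\phi)=e^{-2\alpha}(\chi_\xi^2-\chi_s^2)\geq c>0$ for all large $j$.

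It remains to put all these perturbations into one datum. Let $\psi\in C_c^\infty((-1,1))$ be equal to $1$ on $[-\frac12,\frac12]$, and take in \eqref{plane}
\[
p_0(x_1)=1+\sum_{j\geq j_0}\delta_j\,\psi\big(2^{j+2}(x_1-2^{-j})\big)\cos(kx_1/\eps_j),
\qquad |x_1|\leq\pi,
\]
extended periodically. The supports are disjoint and the $j$-th term is $O(\eps_j^{\,j-m})$ in $C^m$. So $p_0$ is smooth, and tends to $1$ in $C^\infty$ as $j_0\to\infty$. On the set $|x_1-2^{-j}|<2^{-j-3}$ these data coincide with the periodic ones. For $\eps=\eps_j$, the part of the periodic solution lying in the domain of dependence of this set therefore embeds in the maximal development. For large $j$ it contains one of the points found above, since these lie at time $t=\eps_js_j=O(j^24^{-j})$ and are spaced by $\pi\eps_j/k$. The distance from this point to $\Sigma$ is $O(j^24^{-j})$. This proves Theorem~\ref{smooth}.

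\section{Conclusion}

We have derived the Einstein--Euler equations, with Turner's equation of state, from the Einstein equations coupled to one real scalar field. No symmetry, smallness or stability was assumed. For long-wave data and a positive nondegenerate minimum of the potential, the derivation holds for all future time.

These results have three limits. First, the fluids obtained are irrotational, because their velocity is proportional to the gradient of a phase. Second, for general data the time $t_1$ depends on the width of analyticity, and we do not claim that it reaches the lifespan of the fluid solution. Third, Theorem~\ref{smooth} disproves the pointwise description of the field for smooth data, but it does not identify the weak limit of $\TT^\eps$ once the resonance has developed. Simulations suggest that for $n\geq2$ the equation of state then tends to that of radiation \cite{LA}. We do not address that question here.

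\end{document}
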